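\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lmm}{\overline{\lambda}\mu\tilde{\mu}}
\newcommand{\cut}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\triangleright}
\newcommand{\fo}{\rightsquigarrow}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\yes}{\kw{yes}}
\newcommand{\no}{\kw{no}}
\newcommand{\fail}{\kw{fail}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\E}{\mathcal{E}^4}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ph}{\varphi}

\title{The computational power of symmetric $\lambda$-calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what cut elimination computes in classical propositional logic when its symmetry is left intact, that is, in the simply typed $\lmm$-calculus of Curien \& Herbelin. This calculus and a $\lambda$-calculus with {\em positive recursive types} and choice simulate each other, up to an explicit failure.

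The languages that its terms decide on Church words are exactly those of the Grzegorczyk class $\E$, whereas call-by-name and call-by-value give only the regular languages. To reach $\E$ it is enough to resolve the critical pairs alternately, or by tossing a coin, and no reduction gives a wrong answer. Reachability is complete for the class $\mathbf F_4$, one level above the simply typed $\lambda$-calculus. Consequently, no translation into that calculus that is computable in $\E$ captures symmetric cut elimination, even with non-deterministic choice.
\end{abstract}

\noindent{\bf Keywords:} $\lambda$-calculus, classical logic, symmetric calculi, recursive types, complexity.

\section{Introduction}

In the classical sequent calculus, a cut whose formula is principal in neither premise can be moved to the left or to the right. Most calculi for classical logic settle this conflict once and for all, and obtain call-by-value or call-by-name. The symmetric ones keep both possibilities. Examples are the calculus of Barbanera \& Berardi \cite{BB}, the $\lmm$-calculus (Curien \& Herbelin \cite{CH}), Parigot's $\lambda\mu$-calculus \cite{Pa} with the rule $\mu'$, and the procedure of Urban \& Bierman \cite{UB}.

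These calculi are strongly normalizing. This was first shown with reducibility candidates defined by a fixed point \cite{BB,Po}. David \& Nour \cite{DN} then gave arithmetical proofs and proposed to extract bounds from them. Batty\'anyi \& Nour \cite{BN} obtained bounds for a calculus without $\mu'$.

We ask here what a symmetric calculus can {\em compute}. For the simply typed $\lambda$-calculus the answer is known. Convertibility is complete for $\mathbf F_3=\mathrm{TOWER}$ (Statman \cite{St}, see \cite{Ng}), and the terms that map Church words to booleans define exactly the regular languages (Hillebrand \& Kanellakis \cite{HK}). Through the continuation-passing translations of \cite{CH}, the same limits apply to call-by-name and call-by-value classical logic.

For symmetric reduction, earlier work points in two directions. Laird \cite{La} simulated a non-deterministic cut elimination procedure by double-negation translations combined with a choice operator. Urban \& Ratiu \cite{UR} argued, assuming a conjecture on the behaviour of such translations, that they cannot simulate all classical reductions. We do not know of an earlier separation in terms of computational power. We prove the following for the simply typed $\lmm$-calculus.

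\begin{itemize}
\item It has the same computations as a continuation calculus with choice and with the positive recursive types of Mendler \cite{Me}. Each translates into the other, with the same results apart from an explicit failure (theorems \ref{embed} and \ref{converse}). Thus fixed points of positive operators, which appear in the reducibility proofs, are present in the calculus itself.
\item It decides exactly the languages in $\E$, that is, those decidable in time bounded by a finite iterate of the tower function. This holds whether the conflicts are resolved non-deterministically, alternately or at random (theorem \ref{main}).
\item Its reachability problem is $\mathbf F_4$-complete (theorem \ref{complete}).
\end{itemize}

The conclusion sought by Urban \& Ratiu follows for this calculus, with no hypothesis on the shape of the translation (corollary \ref{notrans}). Our lower bounds use only the arrow and one atom. The class $\E$ is also the one that Leivant \cite{Le} obtained with stratified polymorphism.

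The idea of the proof is the following. Double-negation elimination turns a term $f$ of type $\neg\neg D$ into a term $\mu\alpha\,c$ of type $D$. If the conflicts in which this term is involved are resolved to the right, it is passed around intact. If one is resolved to the left, $f$ is run. With suitable choices, $\neg\neg D$ thus behaves as a retract of $D$. The difficulty is that a term has no control over the choices. We show that it can find out afterwards which choice was made, and try again.

Several ingredients are borrowed. That re-entering a continuation separates call-by-name from call-by-value is folklore, and it underlies the counter-examples of \cite{DN2}. The coding of choice by a cut is Lafont's \cite{GLT}. The codings of data are Church's and Scott's, and the coercions of section \ref{stower} imitate the projections of Scott's $D_\infty$. Section \ref{sbound} combines sized types (see \cite{Ab}) with the usual argument by degrees and complete developments (see \cite{Ng}).

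Section 2 defines the calculi. Section 3 translates positive recursive types into the $\lmm$-calculus, and section 4 gives the converse translation and an upper bound. The complexity results are in section 5. Section 6 discusses double-negation translations, the symmetric $\lambda\mu$-calculus and some open questions.

\section{The calculi}

\subsection{The $\lmm$-calculus}

We use the calculus of \cite{DN}. Its commands, $l$-terms and $r$-terms are given by
$$c::=\cut te\qquad t::=x\mid\lambda x\,t\mid\mu\alpha\,c\mid e\cdot t\qquad e::=\alpha\mid\lambda\alpha\,e\mid\mu x\,c\mid t\cdot e .$$
Types are built from atoms with $\to$ and $-$. Each variable carries a type, and all terms are typed as follows.
\begin{itemize}
\item In $\cut te$, $t$ and $e$ have the same type. The type of $\mu\alpha\,c$ is that of $\alpha$, and the type of $\mu x\,c$ is that of $x$.
\item If $x:A$ and $t:B$, then $\lambda x\,t:A\to B$. If $e:A$ and $\alpha:B$, then $\lambda\alpha\,e:A-B$.
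\item If $t:A$ and $e:B$, then $t\cdot e:A\to B$ and $e\cdot t:A-B$.
\end{itemize}
The reduction $\tr$ applies one of the following rules anywhere in a term.
$$\begin{array}{llll}
(\lambda)&\cut{\lambda x\,t}{t'\cdot e}\tr\cut{t'}{\mu x\cut te}\qquad&(\mu)&\cut{\mu\alpha\,c}{e}\tr c[\alpha:=e]\\[2pt]
(\overline\lambda)&\cut{e'\cdot t}{\lambda\alpha\,e}\tr\cut{\mu\alpha\cut te}{e'}&(\tilde\mu)&\cut{t}{\mu x\,c}\tr c[x:=t]
\end{array}$$
Every typed term is strongly normalizing \cite[section 3]{DN}.

A {\em head step} applies a rule at the root of a command. It is unique, except for a {\em critical} command $\cut{\mu\alpha\,c}{\mu x\,d}$. There we speak of the {\em choice} $l$ for the rule $\mu$ and of the choice $r$ for the rule $\tilde\mu$. We write $c\fo d$ if $c$ reduces to $d$ by head steps that involve no choice. An {\em axiom} is a command $\cut x\alpha$.

Define $\Rightarrow$ inductively as follows. On $l$-terms and $r$-terms, it relates two terms with the same outermost constructor whose immediate sub-terms are related; in particular it relates a variable to itself. On commands, $c\Rightarrow\cut{t'}{e'}$ if $c$ head reduces to some $\cut te$ with $t\Rightarrow t'$ and $e\Rightarrow e'$. The next lemma is the usual standardization argument.

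\begin{lemma}\label{stand}
$u\tr^*u'$ iff $u\Rightarrow u'$. Hence a command that reduces to an axiom head reduces to it. If all the maximal head reductions of $c$ end in axioms, these axioms are the only normal forms of $c$.
\end{lemma}

\begin{proof}
The relation $\Rightarrow$ is reflexive and contained in $\tr^*$. Since head steps are stable under substitution, $u\Rightarrow u'$ and $v\Rightarrow v'$ imply $u[\xi:=v]\Rightarrow u'[\xi:=v']$.

We show by induction on $u'$ that $u\Rightarrow u'\tr u''$ implies $u\Rightarrow u''$. The only case to consider is a step at the root of $u'=\cut{t'}{e'}$. The command $\cut te$ of the definition has the same outermost constructors, so the same rule applies to it. Its reduct is related to $u''$ by the substitution property.

The other assertions follow because $\cut te$ is a redex, or an axiom, iff $\cut{t'}{e'}$ is.
\end{proof}

\begin{definition}
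Fix an atom $o$, an $r$-variable $\delta:o$ and three $l$-variables $\yes,\no,\fail:o$, called the {\em answers}.
\begin{enumerate}
\item A term is {\em closed} if it has no free variables other than these four. For a closed $c$, $\Out(c)$ is the set of answers $y$ such that $c\tr^*\cut y\delta$.
\item We write $(t\ u)$ for $\mu\gamma\cut t{u\cdot\gamma}$. The Church word of $w=b_1\dots b_n\in\{0,1\}^*$ is
$$\overline w=\lambda f_0\lambda f_1\lambda z\,(f_{b_1}\ (\dots(f_{b_n}\ z))).$$
Its type is $\kw{Word}[A]=(A\to A)\to(A\to A)\to A\to A$, for any chosen $A$.
\item A {\em program} is a command $P$ that is closed except for one variable $x:\kw{Word}[A]$, for some $A$. We write $P[w]$ for $P[x:=\overline w]$.
\end{enumerate}
\end{definition}

By abstracting its free variables, a program becomes a proof of $\kw{Word}[A]\to o\to o\to o\to o$.

\begin{remark}
The simplification rules $\mu\alpha\cut t\alpha\tr t$ and $\mu x\cut xe\tr e$ (for $\alpha$ not free in $t$ and $x$ not free in $e$) would not change $\Out(c)$. They can be postponed \cite[section 3.1]{DN}. A command that simplifies to an axiom contains neither $\lambda$ nor $\cdot$, and its simplifications are then instances of $\mu$ and $\tilde\mu$.
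\end{remark}

\subsection{The continuation calculus with positive recursive types}

A {\em system} is a finite set of type names, each with an equation $A=\neg(A_1,\dots,A_p)$ where $p\ge0$ and the $A_i$ are names. One may read it as $A=A_1\to\dots\to A_p\to o$. The graph of the system has an edge from $A$ to each $A_i$. The system is {\em positive} if all its cycles have even length. This is Mendler's condition that no type occurs negatively in its own unfolding. Distinct names are never identified.

The values and commands of the calculus $\K$ over a positive system are
$$V::=x\mid[x_1\dots x_p]C\qquad C::=V(V_1,\dots,V_p)\mid C\oplus C\mid\yes\mid\no\mid\fail .$$
Each variable and each abstraction carries a name as its type. If $A=\neg(A_1,\dots,A_p)$, an abstraction of type $A$ binds variables of types $A_1,\dots,A_p$, and a {\em call} $V(V_1,\dots,V_p)$ whose {\em head} $V$ has type $A$ has arguments of these types.

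A {\em run} of a closed command applies, at the root and as long as possible, the rules
$$([\vec x]C)(\vec V)\to C[\vec x:=\vec V]\qquad C_1\oplus C_2\to C_i .$$
$\Out(C)$ is the set of answers in which a run of $C$ ends.

A {\em component} is a strongly connected component of the graph. If a component $S$ contains a cycle, the parity of the paths from a fixed vertex splits it into two parts $S_0,S_1$, and every edge inside $S$ goes from one part to the other. If it does not, we put $S_0=S$ and $S_1=\emptyset$. We assume that each equation lists first the arguments that are in the component of its left-hand side.

\subsection{Some notations}

The size of $u$ is denoted by $|u|$. Let $T(0)=1$ and $T(n+1)=2^{T(n)}$, and let $T^h$ be the $h$-th iterate of $T$. The class $\E$ consists of the functions and languages computable in time $T^h(n)$ for some $h$.

Let $F_0(n)=n+1$ and $F_{i+1}(n)=F_i^{n+1}(n)$. Following Schmitz \cite{Sc}, $\mathbf F_4$ is the class of problems decidable in time $F_4(p(n))$ for some $p\in\E$, and completeness refers to many-one reductions in $\E$. We have $T\le F_3\le T^h$ for some constant $h$.

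\begin{definition}
A {\em schedule} is a sequence $\sigma_0\sigma_1\dots$ of letters $l,r$. It determines the head reduction whose successive choices are $\sigma_0,\sigma_1,\dots$. It is {\em $k$-mixing} if, for every $i$, the block of length $i+k$ that starts at $\sigma_i$ contains the factor $rlr$.
\end{definition}

The two constant schedules are call-by-value and call-by-name. The alternating schedule $lrlr\dots$ is 4-mixing. A schedule obtained by tossing a fair coin fails to be $k$-mixing with probability at most $\sum_{m\ge k}(7/8)^{\lfloor m/3\rfloor}$, which tends to $0$ as $k$ grows.

\section{From recursive types to the $\lmm$-calculus}\label{sembed}

We reuse the notations of $\K$ as abbreviations in the $\lmm$-calculus, with $z,\gamma:o$ fresh:
\begin{align*}
\neg(A_1,\dots,A_p)&=A_1\to\dots\to A_p\to o\to o,\\
[x_1\dots x_p]c&=\lambda x_1\dots\lambda x_p\lambda z\,\mu\gamma\,c,\\
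t(u_1,\dots,u_p)&=\cut t{u_1\cdot\ldots\cdot u_p\cdot\fail\cdot\delta}.
\end{align*}
Terms of $\K$ are written with capital letters. A {\em value} of the $\lmm$-calculus is an $l$-term that begins with $\lambda$. If $\vec u$ are values, then
\begin{equation}\label{beta}
([\vec x]c)(\vec u)\fo c[\vec x:=\vec u].
\end{equation}
Let $B=\neg()$ be the type of the suspended commands $[\,]c$.

\subsection{A term can tell which choice was made}

Given constructors $\kappa_1,\dots,\kappa_s$ with lists of argument types $\vec A_1,\dots,\vec A_s$, put
\begin{gather*}
D=\neg(\neg(\vec A_1),\dots,\neg(\vec A_s)),\qquad \kappa_i(\vec u)=[h_1\dots h_s]\,h_i(\vec u),\\
\kw{case}\ y\ \{\kappa_i(\vec p_i)\mapsto c_i\}_i=y([\vec p_1]c_1,\dots,[\vec p_s]c_s).
\end{gather*}
An omitted branch is $\cut\fail\delta$. We assume that one of the constructors is $\kw{ask}$, with a single argument of type $B$. The letter $\kappa$ ranges over the others.

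\begin{definition}
A {\em thunk} with constructor $\kappa$ is an $l$-term of type $D$ of the form
$$\theta(\alpha,\kappa(\vec u))=\mu\alpha\,\cut{\kw{ask}([\,]\cut{\kappa(\vec u)}\alpha)}{\alpha},$$
where $\alpha$ may occur in $\vec u$. For $y:D$ not free in the $c_\kappa$, we write $\kw{test}\ y\ \{\kappa(\vec p)\mapsto(c_\kappa\mid d_\kappa)\}_\kappa$ for
$$\kw{case}\ y\ \big\{\kw{ask}(b)\mapsto b();\quad \kappa(\vec p)\mapsto\kw{case}\ y\ \{\kw{ask}(b')\mapsto d_\kappa;\ \kappa(\vec p\,')\mapsto c_\kappa\}\big\}_\kappa ,$$
where $b'$ and $\vec p\,'$ are fresh.
\end{definition}

A thunk first answers $\kw{ask}$ and, when invited to continue, answers $\kappa(\vec u)$ to the same continuation. The test then examines $y$ once more. If $y$ is the thunk itself, it starts again with $\kw{ask}$. If the thunk has captured the binder of $y$, then $y$ is now $\kappa(\vec u)$.

\begin{lemma}\label{test}
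Let $t=\theta(\alpha,\kappa(\vec u))$, where $\vec u$ are values, and $e=\mu y\,c$ be closed. Let $d$ be a test on $y$ with a branch $\kappa(\vec p)\mapsto(c_\kappa\mid d_\kappa)$. Assume that $c[y:=v]\fo d[y:=v]$ for every closed $v:D$.
\begin{enumerate}
\item After the choice $l$, $\cut te$ reduces by $\fo$ to $c_\kappa[\vec p:=\vec u[\alpha:=e]]$.
\item After the choice $r$, it reduces by $\fo$ to $d_\kappa[y:=t,\ \vec p:=\vec u[\alpha:=e']]$ for some closed $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m(e)=\kappa(\vec u[\alpha:=e])$ and $q(e)=\kw{ask}([\,]\cut{m(e)}e)$. Both are values.

(1) The choice gives $\cut{q(e)}e\fo d[y:=q(e)]$. The branch $\kw{ask}$ gives $\cut{m(e)}e\fo d[y:=m(e)]$. Both case analyses now select $\kappa$.

(2) The choice gives $c[y:=t]\fo d[y:=t]=\cut t{e'}$, where $e'$ is the stack of the outer branches with $t$ for $y$. This command is not critical, and $\cut t{e'}\fo\cut{q(e')}{e'}\fo\cut{m(e')}{e'}$. The branch $\kappa$ binds $\vec p$ and gives $\cut t{e''}$, where $e''$ is the stack of the inner branches. This reduces to $\cut{q(e'')}{e''}$, which selects $d_\kappa$.
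\end{proof}

\subsection{A term can try again}

The number of attempts is given by an iterator of type $F=\neg(\neg(B),B)$. It is held in a distinguished variable $\ph$ and is tripled at each use. Put
\begin{gather*}
\ph^+=[g\,a]\,\ph\big(g,[\,]\ph(g,[\,]\ph(g,a))\big),\qquad \ph_0=[g\,a]\,g(a),\qquad \ph_{j+1}=\ph^+[\ph:=\ph_j],\\
\kw{try}\ a.\ c=\ph\big([a]\,c[\ph:=\ph^+],\ [\,]\cut\fail\delta\big).
\end{gather*}

\begin{lemma}
For closed values $g,a$ and $m=3^j$, there are closed values $a_1,\dots,a_m$ such that $a_m=a$, $\ph_j(g,a)\fo g(a_1)$, and $a_i()\fo g(a_{i+1})$ for $i<m$.
\end{lemma}

\begin{proof}
By induction on $j$. For $j+1$, concatenate the three sequences given by the induction hypothesis, using (\ref{beta}).
\end{proof}

A closed instance of $\kw{try}\ a.\ c$ with $\ph:=\ph_j$ is called a {\em loop of index $j$}. Its {\em attempts} are the commands $c[a:=a_i,\ph:=\ph_{j+1}]$. The call $a()$ starts the next attempt. After $3^j$ attempts it gives $\cut\fail\delta$, and we say that the loop is {\em exhausted}.

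\begin{definition}
Let $v$ be one of the words $l$, $r$, $lr$.
\begin{enumerate}
\item A loop {\em waits for $v$} if each attempt calls $a()$ as soon as its choices cease to be a prefix of $v$, and goes on with the rest of the computation when they spell $v$. In the latter case the loop {\em succeeds}.
\item A command {\em leads, from $j$ to $j'$}, to the commands of a given form if its head reduction consists of steps $\fo$ and of successive loops of indices $j,\dots,j'-1$, each waiting for one of the three words, and reaches a command of that form unless one of these loops is exhausted.
\end{enumerate}
\end{definition}

\subsection{The translation}

Fix a positive system. A name is {\em boxed} if it belongs to the part $S_0$ of a component $S$ that contains a cycle. For a boxed $A\in S$ we write
$$A=\neg(A_1,\dots,A_p,\vec K),\qquad A_i=\neg(A_{i1},\dots,A_{iq},\vec K_i).$$
Here the $A_i$ are in $S_1$, the $A_{ih}$ are in $S_0$, $q$ depends on $A$ and $i$, and $\vec K,\vec K_i$ are in lower components.

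We define a simple type $A^*$ for each name, starting with the lowest components. A component $S$ with a cycle has its own type $D$. Its constructors are $\kw{ask}$ and, for each $A\in S_0$,
\begin{itemize}
\item $\kw{fun}_A$, with one argument of type $\neg(F,\vec K^*)$;
\item $\kw{env}_{A,i}$ for $1\le i\le p$, with arguments of types $F$, $B$, $q$ more copies of $B$, and $\vec K_i^*$.
\end{itemize}
If $A$ is boxed, $A^*=\neg(F,\neg(D,F,B))$. For any other name $A=\neg(A_1,\dots,A_p)$, $A^*=\neg(F,A_1^*,\dots,A_p^*)$. This is well founded, since $D$ refers only to lower components and every cycle contains a boxed name.

A value of a boxed type will be a thunk kept under a $\lambda$:
\begin{align*}
\kw{box}(x)&=[\ph\,f]\ \kw{try}\ a.\ f(x,\ph,a),\\
\kw{open}_A\ b\ \kw{as}\ x\ \kw{in}\ c&=b\big(\ph,\ [x\,\ph\,a]\ \kw{test}\ x\ \{\kw{fun}_A(g)\mapsto(a()\mid c)\}\big).
\end{align*}

To call it, we open the box and let the thunk capture a {\em listener}. The arguments $\vec v$ of lower type are then handed over. The arguments $u_1,\dots,u_p$ cannot be, since their types contain $D$. They stay with the listener, and the thunk reaches them through {\em forwarders}.

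A forwarder must in turn send thunks to the listener. It puts them in a new thunk, the {\em envelope}, which also tells the listener how to ask for another attempt. The listener then takes them out one by one. The definitions are as follows.
\begin{align*}
\kw{call}_A(b,\vec u,\vec v)={}&\kw{open}_A\ b\ \kw{as}\ x\ \kw{in}\ \kw{try}\ a.\ \cut x{\kw{listen}_A(\vec u,\vec v)}\\[5pt]
\kw{fwd}_{A,i}(\alpha)={}&[\ph\,b_1\dots b_q\,\vec z\,]\ \kw{open}_{A_{i1}}\,b_1\ \kw{as}\ x_1\ \kw{in}\ \dots\ \kw{open}_{A_{iq}}\,b_q\ \kw{as}\ x_q\ \kw{in}\\
&\quad\kw{try}\ a.\ \big\langle\theta\big(\beta,\kw{env}_{A,i}(\ph,a,[\,]\cut{x_1}\beta,\dots,[\,]\cut{x_q}\beta,\vec z\,)\big),\ \alpha\big\rangle\\[5pt]
\kw{listen}_A(\vec u,\vec v)={}&\mu y\ \kw{test}\ y\ \{\ \kw{fun}_A(g)\mapsto(g(\ph,\vec v)\mid a());\\
&\quad\kw{env}_{A,i}(\ph,a',\vec s,\vec z\,)\mapsto(a'()\mid d_i)\quad(1\le i\le p)\ \}\\[5pt]
d_i={}&\kw{take}_{i,1}\,x_1\ \kw{in}\ \dots\ \kw{take}_{i,q}\,x_q\ \kw{in}\ u_i(\ph,\kw{box}(x_1),\dots,\kw{box}(x_q),\vec z\,)\\[5pt]
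\kw{take}_{i,h}\,x\ \kw{in}\ c={}&\kw{try}\ a.\ \big\langle y,\ \mu x\ \kw{test}\ x\ \{\ \kw{env}_{A,i}(\ph',a'',\vec s,\vec z\,')\mapsto(s_h()\mid a());\\
&\quad\kw{fun}_{A_{ih}}(g)\mapsto(a()\mid c)\ \}\big\rangle
\end{align*}
The variables $\ph$, $a$ and $y$ always refer to the nearest enclosing binder, also across these abbreviations. In particular, $d_i$ starts with the iterator found in the envelope.

\begin{definition}
Each value $V:A$ of $\K$ is translated into an $l$-term $V^*:A^*$, and each command $C$ into a command $C^*$.
\begin{itemize}
\item $x^*=x$ for a variable, and $y^*=\cut y\delta$ for an answer.
\item $(C_1\oplus C_2)^*=\cut{\mu\gamma\,C_1^*}{\mu z\,C_2^*}$, with $\gamma,z:o$ fresh.
\item At a type that is not boxed, $([\vec x]C)^*=[\ph\,\vec x]C^*$ and $(V(\vec V))^*=V^*(\ph,\vec V^*)$.
\item At a boxed type $A$, $(V(U_1,\dots,U_p,\vec V))^*=\kw{call}_A(V^*,\vec U^*,\vec V^*)$ and
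$$([k_1\dots k_p\,\vec z\,]C)^*=\kw{box}\Big(\theta\big(\alpha,\ \kw{fun}_A([\ph\,\vec z\,]\,C^*[k_i:=\kw{fwd}_{A,i}(\alpha)]_{i\le p})\big)\Big).$$
\end{itemize}
\end{definition}

All these terms are simply typed. Thunks and listeners have type $D$, boxes have type $A^*$, and $\kw{fwd}_{A,i}(\alpha)$ has type $A_i^*$. The variable $\ph$ may be free in $C^*$ but not in $V^*$. The translation commutes with substitution and is computable in elementary time from the term and the system.

\subsection{The translation is correct}

A {\em listener for $\vec u$} is a term $\kw{listen}_A(\vec u,\vec v)$ in which $\vec u,\vec v$ are closed values and closed values have been substituted for $\ph$ and $a$.

\begin{lemma}\label{protocol}
Let $A$ be boxed and let $\vec u,\vec v$ be closed values of the appropriate types.
\begin{enumerate}
\item Let $t=\theta(\alpha,\kw{fun}_A([\ph\,\vec z\,]c))$ be closed. Then $\kw{call}_A(\kw{box}(t),\vec u,\vec v)[\ph:=\ph_j]$ leads, from $j$ to $j+2$, to $c[\alpha:=e,\vec z:=\vec v,\ph:=\ph_{j+2}]$, where $e$ is a listener for $\vec u$.
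\item Let $e$ be a listener for $\vec u$. For $1\le h\le q$, let $b_h=\kw{box}(t_h)$, where $t_h$ is a closed thunk as in (1) with constructor $\kw{fun}_{A_{ih}}$. Then $\kw{fwd}_{A,i}(e)(\ph_j,\vec b,\vec v)$ leads, from $j$ to $j'=j+2q+1$, to $u_i(\ph_{j'},\vec b,\vec v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a closed instance of $\kw{open}_A\ \kw{box}(t)\ \kw{as}\ x\ \kw{in}\ c'$ with $\ph:=\ph_j$. It starts a loop of index $j$. After one $\lambda$-step, an attempt becomes $\cut t{\mu x\,c''}$, where $c''$ reduces to the test by (\ref{beta}), whatever is substituted for $x$. By lemma \ref{test}, the choice $l$ gives $a()$ and the choice $r$ gives $c'[x:=t,\ph:=\ph_{j+1}]$. This loop waits for $r$.

(1) After the box is opened, a loop of index $j+1$ starts. Its attempts are $\cut te$, where $e$ is a listener for $\vec u$. By lemma \ref{test}, $r$ gives $a()$ and $l$ gives $([\ph\,\vec z\,]c[\alpha:=e])(\ph_{j+2},\vec v)$. This loop waits for $l$, and (\ref{beta}) gives the result.

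(2) After the $q$ boxes are opened, a loop of index $j+q$ starts. Its attempts are $\cut{t'}e$, where
$$t'=\theta\big(\beta,\kw{env}_{A,i}(\ph_{j+q+1},a,[\,]\cut{t_1}\beta,\dots,[\,]\cut{t_q}\beta,\vec v)\big)$$
and $a$ starts the next attempt. The values $\ph_{j+q+1}$, $a$ and $\vec v$ do not contain $\beta$, so lemma \ref{test} delivers them unchanged in both cases. The choice $l$ thus gives $a()$, and $r$ gives $d_i[y:=t',\ph:=\ph_{j+q+1},\vec z:=\vec v]$. This loop waits for $r$.

There remain the $q$ loops $\kw{take}_{i,h}$. An attempt of the $h$-th one is $\cut{t'}{e'}$, where $e'=\mu x_h\,\kw{test}\ x_h\{\dots\}$. The choice $r$ starts the next attempt. The choice $l$ calls $s_h$, which is $[\,]\cut{t_h}{e'}$. We apply lemma \ref{test} again, to $\cut{t_h}{e'}$. Now $l$ starts the next attempt, and $r$ continues with $x_h:=t_h$. This loop waits for $lr$. After the last one we reach $u_i(\ph_{j'},\kw{box}(t_1),\dots,\kw{box}(t_q),\vec v)$.
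\end{proof}

\begin{definition}
Let $\sim$ be the least relation between closed values of $\K$ and closed values of the $\lmm$-calculus, of corresponding types, that satisfies the two clauses below. For substitutions, $\rho\sim\rho'$ is meant pointwise.
\begin{itemize}
\item[(i)] If $V$ is an abstraction and $\rho\sim\rho'$ are defined on its free variables, then $V[\rho]\sim V^*[\rho']$.
\item[(ii)] If $V\sim u_i$ and $e$ is a listener for $u_1,\dots,u_p$ at the boxed type $A$, then $V\sim\kw{fwd}_{A,i}(e)$.
\end{itemize}
For closed commands, we write $C[\rho]\sim_j C^*[\rho',\ph:=\ph_j]$ whenever $\rho\sim\rho'$.
\end{definition}

\begin{lemma}\label{step}
Let $C$ be a closed call, $C\to C'$ and $C\sim_j c$. Then, for some $j'$, $c$ leads from $j$ to $j'$, in at least one step, to commands $c'$ such that $C'\sim_{j'}c'$.
\end{lemma}

\begin{proof}
The head and the arguments of $C$ are related by $\sim$ to the corresponding parts of $c$. This holds by assumption for those that come from variables, and by (i) for the others. Clause (ii) never applies at a boxed type. A term related to a value of a boxed type $A$ is therefore the box of a thunk with constructor $\kw{fun}_A$.

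If the head has a boxed type, apply lemma \ref{protocol}(1). We reach the translation of the body of the head, in which each $k_i$ is replaced by $\kw{fwd}_{A,i}(e)$. By (ii), this term is related to the $i$-th argument.

Otherwise $C=V(\vec V)$ and $c=u(\ph_j,\vec v)$, with $V\sim u$ and $\vec V\sim\vec v$. We argue by induction on the derivation of $V\sim u$, for all $j$. In case (i), use (\ref{beta}). In case (ii), lemma \ref{protocol}(2) leads to $u_i(\ph_{j''},\vec v)$, with the same $\vec v$, and the induction hypothesis applies to $V\sim u_i$.
\end{proof}

\begin{theorem}\label{embed}
Let $C$ be a closed command of $\K$ and let $c=C^*[\ph:=\ph_j]$.
\begin{enumerate}
\item Every normal form of $c$ is an axiom, and $\Out(C)\subseteq\Out(c)\subseteq\Out(C)\cup\{\fail\}$.
\item Assume that $\oplus$ does not occur in $C$, that $\sigma$ is $k$-mixing and that $i_0+k\le3^j$. Then the head reduction of $c$ with the choices $\sigma_{i_0},\sigma_{i_0+1},\dots$ ends in the answer of $C$.
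\end{enumerate}
\end{theorem}

\begin{proof}
(1) The two head steps of the translation of $C_1\oplus C_2$ give the translations of $C_1$ and $C_2$. Together with lemma \ref{step}, this shows that a maximal head reduction of $c$, which is finite, follows a run of $C$ until it reaches an answer or exhausts a loop. Conversely, each run can be followed, by making every loop succeed at its first attempt. We conclude by lemma \ref{stand}.

(2) The loops have consecutive indices, and every choice is made in an attempt. We claim that, if the loop of index $m$ starts at $\sigma_i$, then $i+k\le3^m$. This is true of the first loop. It is preserved because a loop of index $m$ reads at most $2\cdot3^m$ letters.

If this loop were exhausted, it would read at least $3^m\ge i+k$ letters, and hence a factor $rlr$. A loop that waits for $l$ or for $r$ would then succeed. In a loop that waits for $lr$, the first $r$ of the factor ends an attempt, and the next attempt reads $lr$ and succeeds. Thus no loop is exhausted.
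\end{proof}

\section{From the $\lmm$-calculus to recursive types}

\subsection{The converse translation}

We use the equations that define the symmetric candidates of \cite{BB} as type equations. A term is translated into a pair. Its first component says what the term does when it captures the other side of a cut. Its second component says what it does in a logical rule.

Let $c$ be a command. For each sub-formula $A$ of the types of its sub-terms, we take
$$L_A=\neg(\neg(\neg(R_A),I_A)),\qquad R_A=\neg(\neg(\neg(L_A),\neg(I_A))),$$
where $I_{A\to A'}=\neg(L_A,R_{A'})$, $I_{A-A'}=\neg(\neg(L_A,R_{A'}))$, and $I_A=\neg()$ if $A$ is an atom. Giving a name to each sub-expression, we use at most nine names per formula. The only cycles go through $L_A$ and $R_A$ and have length six, so the system is positive.

Write $(U;V)$ for $[s]\,s(U,V)$ and $0$ for $[\vec x]\,\fail$. We translate $l$-terms of type $A$ to values of type $L_A$, and $r$-terms to values of type $R_A$. Bound variables are unchanged, and
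\begin{align*}
(\mu\alpha\,d)^\bullet&=([\alpha]d^\bullet;\,0)&(\mu x\,d)^\bullet&=([x]d^\bullet;\,0)\\
(\lambda x\,t)^\bullet&=(0;\,[y\,\beta]\cut y{\mu x\cut t\beta}^\bullet)&(t\cdot e)^\bullet&=(0;\,[f]f(t^\bullet,e^\bullet))\\
(e\cdot t)^\bullet&=(0;\,[g]g(t^\bullet,e^\bullet))&(\lambda\alpha\,e)^\bullet&=(0;\,[f]f([y\,\beta]\cut{\mu\alpha\cut ye}\beta^\bullet))
\end{align*}
$$\cut te^\bullet=t^\bullet\Big([m\,f]\ e^\bullet\big([m'\,g]\ m(e^\bullet)\oplus m'(t^\bullet)\oplus g(f)\big)\Big).$$
After the auxiliary commands are expanded, this is a definition by induction on terms. The free variables of $c$ are treated as constants. An answer $y$ becomes $(0;[\,]y)$, $\delta$ becomes $(0;[f]f())$, and any other free variable becomes $(0;0)$. The translation commutes with substitution, and $|c^\bullet|\le2^{O(|c|)}$.

\begin{theorem}\label{converse}
A head reduction of $c$ of length $m$ is simulated by an initial part of a run of $c^\bullet$ with at least $m$ steps for $\oplus$. If $c$ is closed, then $\Out(c^\bullet)\cup\{\fail\}=\Out(c)\cup\{\fail\}$.
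\end{theorem}

\begin{proof}
A run of $\cut te^\bullet$ opens the two pairs and selects one of three branches. The first gives $(d[\alpha:=e])^\bullet$ if $t=\mu\alpha\,d$, and $\fail$ otherwise. The second is symmetric. The third gives the translation of the reduct if $\lambda$ or $\overline\lambda$ applies, the answer $y$ if the command is $\cut y\delta$, and $\fail$ otherwise. We conclude by lemma \ref{stand}.
\end{proof}

\subsection{The runs are bounded by an iterated tower}\label{sbound}

We need only a rough bound. We eliminate the components one at a time, starting from the top. Positivity implies that a given command unfolds the types of a top component only to a depth linear in its size.

In the next lemma, {\em normalizing} means contracting the redexes $([\vec x]C)(\vec V)$ anywhere, while $\oplus$ is an inert constant. The size of a term of $\K$ is its number of nodes.

\begin{lemma}\label{component}
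Let $S$ be a component that receives no edge from outside. A closed command of size $n$ reduces, by normalizing steps, to a command of size at most $T(5n+2)$ that has no value with a type in $S$.
\end{lemma}

\begin{proof}
An {\em $S$-value} is a value whose type is in $S$, and similarly for $S_0$ and $S_1$. An {\em $S$-call} is a call whose head is an $S$-value. By the hypothesis on $S$, $S$-variables are bound by $S$-abstractions, and an $S$-value can occur only as the head or as an argument of an $S$-call.

{\em Levels.} We give an integer level to each $S$-abstraction. The $S$-variables bound by an abstraction of level $m$ have level $m-1$. We require:
\begin{quote}
$(*)$ If the head of an $S$-call has level $m$, its arguments with a type in $S$ have level $\ge m-1$ when the head is an $S_0$-value, and level $\le m-1$ when it is an $S_1$-value.
\end{quote}
Traverse the command depth first. Visit the head of a call before the arguments if it is an $S_0$-value, and after them otherwise.
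\begin{itemize}
\item An $S_1$-abstraction receives its level before its body is visited. If it is an argument, this is the level of the head minus 1. If it is a head, this is 1 plus the largest level of its arguments with a type in $S$; there is at least one such argument.
\item An $S_0$-abstraction receives its level after its body is visited. This is 2 plus the maximum of $0$ and of the levels of the $S_0$-values that occur in the body.
\end{itemize}
Only levels of $S_0$-values are consulted, and they are known when needed. If the $S_1$-value in an inequality of $(*)$ is an abstraction, the inequality holds by the first clause. If it is a variable, it holds by the second clause, applied to the binder of that variable. Each new level is within 2 of $0$ or of an earlier one, so the abstractions have levels in $[-2n,2n]$.

Abstractions keep their levels during reduction. By $(*)$, an $S_0$-variable is replaced by a value of smaller or equal level, and an $S_1$-variable by a value of greater or equal level. Each inequality of $(*)$ bounds the level of an $S_0$-value from above in terms of the level of an $S_1$-value. Hence $(*)$ is preserved.

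{\em Degrees.} The degree of an $S$-call is the level of its head if this is an $S_0$-value. Otherwise it is 1 plus the largest level of its arguments with a type in $S$. Degrees do not increase under the above substitutions.

Contract an $S$-redex of degree $m$. A new $S$-redex arises only from a call whose head is a substituted variable $x$. If $x$ is an $S_1$-variable, it has level $m-1$, and the call has degree at most $m-1$ by $(*)$. If $x$ is an $S_0$-variable, the value that replaces it has level at most $m-1$, by the definition of $m$. In both cases the new redex has degree less than $m$.

A complete development of the $S$-redexes therefore lowers their maximal degree. These degrees lie in $[-2n,2n+1]$, so no $S$-redex is left after $4n+2$ developments. By an immediate induction, a development turns size $s$ into size at most $2^s$. Since $n\le T(n)$, the final size is at most $T(5n+2)$.

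Finally, suppose that an $S$-call remains, and take an outermost one. Its head is a variable. The binder of this variable lies in a larger $S$-call, which is a contradiction. Hence no $S$-value remains.
\end{proof}

\begin{corollary}\label{bound}
\begin{enumerate}
\item The runs of a closed command of size $n$, over a positive system with $h$ names, are finite and have at most $T^{2h}(n+4)$ steps for $\oplus$.
\item There is a constant $d$ with the following property. If the types of the sub-terms of a $\lmm$-command $c$ have at most $s$ sub-formulas in all, then $T^{ds}(|c|)$ bounds the length of its head reductions and the size of its head reducts.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply lemma \ref{component} to the components in turn, noting that $T(5n+2)\le T^2(n)$ for $n\ge4$. We obtain a normal form of the stated size that is a tree of $\oplus$ and answers. By the Church--Rosser and head normalization theorems of the $\lambda$-calculus, the runs are finite and follow the branches of this tree.

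(2) Use theorem \ref{converse} and (1) with $h\le9s$. For the sizes, note that a head step at most squares the size.
\end{proof}

\section{The complexity of the $\lmm$-calculus}

It remains to program in $\K$ and to read the input. It is easier to program with ordinary $\lambda$-terms, with the answers as constants of type $o$.

Their types are the vertices of a finite graph. Each type other than $o$ has an equation $A=A'\to A''$, and unfolds on the right to $A_1\to\dots\to A_p\to o$. The expression $A'\to A''$ denotes the vertex with that equation, which is added if there is none. Reading $A$ as $\neg(A_1,\dots,A_p)$ gives a system, which will always be positive. In this section, an equality between $\lambda$-terms is a $\beta\eta$-conversion between the underlying untyped terms.

For a $\lambda$-term $M:A$ and values $\vec V$ of types $A_1,\dots,A_p$, define a command $M@\vec V$ and a value $M^\circ=[\vec y\,]\,M@\vec y$ of $\K$ by
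$$x@\vec V=x(\vec V),\quad (M\,N)@\vec V=M@(N^\circ,\vec V),\quad(\lambda x\,M)@(V,\vec V)=([x\,\vec y\,]\,M@\vec y)(V,\vec V),$$
and $y@()=y$ for an answer $y$. When the abstractions and calls of $\K$ are read as iterated abstractions and applications, $M^\circ$ is convertible with $M$, by induction on $M$. Runs are finite, so the Church--Rosser theorem gives:
\begin{quote}
$(\dagger)$ A closed command without $\oplus$ that is convertible with an answer, under this reading, runs to that answer.
\end{quote}

\subsection{Programming with positive types}\label{stower}

Let $\overline n$ be the Church numeral and $\kw{Nat}[A]=(A\to A)\to A\to A$. Every type contains the term $0=\lambda\vec y\ \no$. Put
$$A_1\times A_2=(A_1\to A_2\to o)\to o,\quad(a_1;a_2)=\lambda s\,(s\,a_1\,a_2),\quad\pi_i\,p=\lambda\vec y\,\big(p\ \lambda x_1\lambda x_2(x_i\,\vec y)\big),$$
where $\vec y$ are the arguments of $A_i$. Then $\pi_i(a_1;a_2)=a_i$.

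A Church word or numeral at the type $A_1\times A_2$ yields the same word or numeral at the type $A_1$. It suffices to iterate $p\mapsto(f(\pi_1p);0)$ from $(z;0)$, instead of $f$ from $z$, and to apply $\pi_1$. The same holds for $A_2$. We may therefore use an input at finitely many different types.

\begin{lemma}\label{tower}
For each type $A$ of a positive system there are, in a positive extension by a bounded number of types, a type $A'$ and a closed term $M:\kw{Nat}[A']\to\kw{Nat}[A]$ such that $M\,\overline n=\overline{T(n)}$ for all $n$.
\end{lemma}

\begin{proof}
We evaluate $\overline1\ \overline2\dots\overline2$ inside one type. Add the types
$$X=A\times(Y\to X),\qquad Y=A\times(X\to Y).$$
Each occurs positively in its own equation and negatively in the other, so the new cycles are even. Let
$$c_0=\lambda p\,(\pi_1p;\,0),\qquad c_{i+1}=\lambda p\,\big(\pi_1p;\ \lambda q\ c_i(\pi_2\,p\,(c_i\,q))\big).$$
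This recursion is typable both at $X\to Y$ and at $Y\to X$, with the same untyped terms. From $\overline n$ we thus obtain $c=c_{n+1}$ at both types.

Define relations $R_j$ between untyped terms. We have $p\,R_0\,a$ iff $\pi_1p=a$. We have $p\,R_{j+1}\,f$ iff $(\pi_2\,p\,q)\,R_j\,(f\,a)$ whenever $q\,R_j\,a$. By induction on $i$, if $j\le i$ and $p\,R_j\,f$, then $(c_i\,p)\,R_j\,f$.

For $p,q,N,x:X$, define two terms of type $X$ by
$$p\star q=\pi_2\,p\,(c\,q),\qquad \Lambda x\,N=(0;\ \lambda y\,N[x:=c\,y]).$$
For $j\le n+1$ we then have:
\begin{itemize}
\item if $p\,R_{j+1}\,f$ and $q\,R_j\,a$, then $(p\star q)\,R_j\,(f\,a)$;
\item if $N[x:=q]\,R_j\,(f\,a)$ whenever $q\,R_j\,a$, then $(\Lambda x\,N)\,R_{j+1}\,f$.
\end{itemize}
Let $t_0=\Lambda f\,f$ and $\kw{two}=\Lambda f\Lambda x\,(f\star(f\star x))$. It follows that $t_0\,R_{n+2}\,\overline1$ and that $\kw{two}\,R_j\,\overline2$ for $2\le j\le n+2$.

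Put $t_{i+1}=t_i\star\kw{two}$. Since $\overline m\ \overline2=\overline{2^m}$, we get $t_i\,R_{n+2-i}\,\overline{T(i)}$ for $i\le n$. The term $t_n$ is obtained from $\overline n$ by an iteration at the type $X$, and
$$\lambda g\lambda z\ \pi_1\Big(\big(t_n\star\Lambda p\,(g(\pi_1p);0)\big)\star(z;0)\Big)=\overline{T(n)}.$$
We have used $\overline n$ at three types, and we take their product for $A'$.
\end{proof}

\begin{lemma}\label{turing}
Given a deterministic one-tape Turing machine and $h$ in unary, one can build in elementary time a $\lambda$-term $M:o$ over a positive system, with free variables $u:\kw{Word}[A]$ and $v:\kw{Nat}[A']$, that has the following property. If the machine halts on $w$ in fewer than $T^h(n)$ steps, then $M[u:=\overline w,v:=\overline n]$ is equal to its answer, $\yes$ or $\no$.
\end{lemma}

\begin{proof}
Code the states by the projections of a type $Q=o\to\dots\to o$. Code each half of the tape by a list of the positive type $Z=(Z\to o)\to\dots\to(Z\to o)\to o\to o$, which has one argument $Z\to o$ for each tape symbol. The empty list is $\lambda\vec s\,\lambda z\,z$, and the list with first symbol $b$ and tail $t$ is $\lambda\vec s\,\lambda z\,(s_b\,t)$.

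Let $G=Q\to Z\to Z\to o$. Case analysis on a state and two lists, with result type $o$, defines a term $\kw{step}:G\to G$ as follows. The term $\kw{step}\ g\,q\,t_1t_2$ is equal to the answer if $q$ is final, and to $g\,q'\,t_1't_2'$ if $(q',t'_1,t'_2)$ is the next configuration.

The initial tape is obtained from $u$ by an iteration at the type $Z$. By $h$ uses of lemma \ref{tower}, we obtain $\overline{T^h(n)}:\kw{Nat}[G]$ from $v$. We apply this numeral to $\kw{step}$, to $0$ and to the initial configuration.
\end{proof}

\subsection{The programs decide exactly the languages in $\E$}

Reading a Church word in the $\lmm$-calculus produces some critical commands. We check that they are harmless.

\begin{lemma}\label{input}
In $\K$, let $V_\varepsilon$ be a closed value of type $U$, let $G_0,G_1$ be abstractions of type $U$, and let $C$ be a command. Assume that $G_0,G_1,C$ have no free variable other than $u:U$, and put $V_{wb}=G_b[u:=V_w]$. For each $k$ there is a program $P$ such that every maximal head reduction of $P[w]$ reaches $(C[u:=V_w])^*[\ph:=\ph_{k+|w|}]$ after at most $|w|$ choices.
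\end{lemma}

\begin{proof}
Take $A=\neg(F,U^*)$ and
$$N_b(y)=[\ph\,u]\,y(\ph^+,G_b^*),\quad s_b=\lambda y\,N_b(y),\quad m=[\ph\,u]\,C^*,\quad P=(((x\ s_0)\ s_1)\ m)(\ph_k,V_\varepsilon^*).$$
Say that $m$ {\em represents} the empty word and that, if $p$ represents $w$, then $(s_b\ p)$ and $N_b(p)$ represent $bw$. Let $e_w=\ph_{k+|w|}\cdot V_w^*\cdot\fail\cdot\delta$. A {\em state} is a command $\cut pe$ such that $w=w'b_1\dots b_jw''$, $p$ represents $w''$, and
$$e=\mu y\cut{N_{b_j}(y)}{\dots\mu y\cut{N_{b_1}(y)}{e_{w'}}\dots}.$$
The command $P[w]$ reduces by $\fo$ to a state with $w''=w$. From a state, the possible moves are the following.
\begin{itemize}
\item If $p=(s_b\ p')$, the rules $\mu$ and $\lambda$ give the state $\cut{p'}{\mu y\cut{N_b(y)}e}$.
\item If $j>0$, the rule $\tilde\mu$ gives a state whose $l$-term is $N_{b_j}(p)$.
\item If $j=0$ and $p=N_b(p')$, we get the state $\cut{p'}{e_{w'b}}$ by (\ref{beta}).
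\item If $j=0$ and $p=m$, we get the required command by (\ref{beta}).
\end{itemize}
By strong normalization, the last case is eventually reached. A critical state can arise only from a move of the first kind. Each such move removes one of the $|w|$ applications.
\end{proof}

The {\em right answer} for a word $w$ and a language $L$ is $\cut\yes\delta$ if $w\in L$, and $\cut\no\delta$ otherwise.

\begin{theorem}\label{main}
For $L\subseteq\{0,1\}^*$, the following are equivalent.
\begin{enumerate}
\item $L\in\E$.
\item For some program $P$, $L=\{w\mid P[w]\tr^*\cut\yes\delta\}$.
\item For some program $P$ and all $w$, the alternating schedule reduces $P[w]$ to the right answer.
\item For some program $P$ and all $w$, a random schedule reduces $P[w]$ to the right answer with probability at least $2/3$.
\item For each $k$ there is a program $P$ such that, for all $w$, every normal form of $P[w]$ is the right answer or $\cut\fail\delta$, and every $k$-mixing schedule gives the right answer.
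\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Some one-tape machine decides $L$ in fewer than $T^h(|w|)$ steps, for some $h$. The numeral $\overline{|w|}$ is definable from $\overline w$. Lemma \ref{turing} thus gives a $\lambda$-term $M$ with one free variable $u$, of a word type, such that $M[u:=\overline w]$ is equal to the answer of the machine. Put
$$C=M@(),\qquad V_\varepsilon=\overline\varepsilon^{\,\circ},\qquad G_b=\big(\lambda f_0\lambda f_1\lambda z\,(u\,f_0\,f_1\,(f_b\,z))\big)^\circ .$$
Then $V_w$ is convertible with $\overline w$. By $(\dagger)$, $C[u:=V_w]$ runs to the answer of the machine. Take the program of lemma \ref{input}. Since $|w|+k\le3^{k+|w|}$, theorem \ref{embed} and lemma \ref{stand} give (5).

Statement (5) implies (2) and (3) by taking $k=4$, and (4) by taking $k$ large.

For a fixed program, the types in $P[w]$ belong to a finite set that does not depend on $w$. By corollary \ref{bound}, the whole tree of the head reductions of $P[w]$ is computable in $\E$. With lemma \ref{stand}, this shows that each of (2), (3), (4) implies (1).
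\end{proof}

\begin{remark}
The result $\fail$ cannot be removed from (5) when $L$ is not regular, since call-by-name is one of the possible schedules. On the other hand, for large $k$, a random schedule is right on all inputs simultaneously, with probability as close to 1 as we wish.
\end{remark}

\subsection{Reachability is $\mathbf F_4$-complete}

\begin{theorem}\label{complete}
Deciding whether $c\tr^*c'$, for simply typed commands $c$ and $c'$, is $\mathbf F_4$-complete. It is already hard for $c'=\cut\yes\delta$ and for types built with $\to$ from one atom.
\end{theorem}

\begin{proof}
Let $L$ be decidable in time $F_4(p(|w|))$ with $p\in\E$, and let $n=p(|w|)$. For a constant $d'$, a one-tape machine decides whether $w\in L$ in fewer than $T^{h}(n)$ steps, where $h=d'(n+1)$. Take the term $M$ of lemma \ref{turing} for this $h$, and let
$$c=\big(M[u:=\overline w,v:=\overline n]@()\big)^*[\ph:=\ph_0].$$
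The map $w\mapsto c$ is in $\E$. By $(\dagger)$ and theorem \ref{embed}, $w\in L$ iff $c\tr^*\cut\yes\delta$.

For the upper bound, let $n$ now be the size of the instance. We decide $c\Rightarrow c'$ by recursion on $c'$, enumerating all the head reducts at each command. All the types met are sub-formulas of the types of the sub-terms of $c$, and there are at most $n$ of these. By corollary \ref{bound}, each level of the recursion applies at most $T^{dn}$ to the sizes. There are at most $n$ levels, so the time is $T^{O(n^2)}(n)\le F_4(O(n^2))$.
\end{proof}

\section{Remarks and future work}

\subsection{Why double-negation translations are not enough}

Consider the simply typed $\lambda$-terms of type $o$ built with the answers and a constant $\oplus:o\to o\to o$. The {\em results} of such a closed term are the answers that occur in its normal form.

\begin{corollary}\label{notrans}
Let $\Phi$ be any map, computable in $\E$, from closed $\lmm$-commands to such terms. There is a program $P$ such that, for infinitely many $w$, exactly one of the following holds: $\yes\in\Out(P[w])$, or $\yes$ is a result of $\Phi(P[w])$.
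\end{corollary}

\begin{proof}
Simply typed terms can be normalized in $\E$ \cite{Ng}. The results of $\Phi(c)$ are thus computable in time $T^h(|c|)$ for a fixed $h$. By the time hierarchy theorem, some $L\in\E$ is not decidable in time $O(T^{h+1}(n))$. Take $P$ as in theorem \ref{main}(2). Since $|P[w]|=O(|w|)$, agreement on all but finitely many words would decide $L$ within that time.
\end{proof}

In particular, if $\Phi$ produces only results that cut elimination can reach, then it misses some. This covers every scheme that chooses among finitely many double-negation translations at each cut, or at each formula, of the initial proof.

\subsection{The symmetric $\lambda\mu$-calculus}

The construction of section \ref{sembed} also works in the simply typed $\lambda\mu$-calculus with the rules $\beta$, $\mu$ and $\mu'$, as defined in \cite[section 2.2]{DN}. A {\em prefix} is a sequence of constructors $\mu\alpha$ and $(\alpha\ \cdot)$.

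\begin{theorem}
For each $L\in\E$ there is a simply typed $\lambda\mu$-term $P$, with free variables $x:\kw{Word}[A]$ and $\yes,\no,\fail:\bot$, that has the following property. For each $w$, every $\beta\mu\mu'$-normal form of $P[x:=\overline w]$ is a prefix followed by the right answer or by $\fail$, and the first case occurs.
\end{theorem}

\begin{proof}
Take the program of theorem \ref{main}(5) with $k=4$. Read $o$ as $\bot$, $\cut y\delta$ as $y$, $[\vec x]c$ as $\lambda\vec x\lambda z\,c$, $t(\vec u)$ as $(t\ \vec u\ \fail)$, $\cut t\alpha$ as $(\alpha\ t)$, and $\cut t{\mu y\,c}$ as $(\lambda y\,c\ \ t)$. Read $(t\ u)$ as an ordinary application. This gives a typed term. In a prefix followed by $(h\ u_1\dots u_p)$, a head step is now a contraction of $(h\ u_1)$.

Where the $\lmm$-calculus substitutes $e$ for $\alpha$, head steps move $\mu\alpha$ to the prefix and replace each $(\alpha\ u)$ by $(\alpha\ c)$, where $c$ is the reading of $\cut ue$. The remaining $(\alpha\ \cdot)$ joins the prefix when $c$ is executed. Hence (\ref{beta}) and lemma \ref{test} hold up to prefixes, with $\mu'$ as the choice $l$ and $\beta$ as the choice $r$. Lemmas \ref{protocol} and \ref{step} follow from these as before. The input is read by $\beta$-steps only. The statement is thus true of the normal forms reached by head steps.

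To see that there are no others, we use the standardization theorem of \cite[section 5]{DN2}: every reduction can be replaced by a standard one with the same ends. A standard reduction of an application is of one of two kinds. In the first, it reduces the two sides separately, the left one first. In the second, it reduces one side, in a standard way, only until that side makes the application a redex, then contracts this redex and continues.

In every term $(h\ u_1\dots u_p)$ that we meet, $h$ begins with $\lambda$ or $\mu$. No $u_i$ with $i>1$ reduces to a $\mu$-abstraction, and $u_1$ does so only if it already is one. By induction on $p$, a standard reduction of such a term to a normal form, or to a term beginning with $\lambda$ or $\mu$, starts with a head step. Every normal form is therefore reached by head steps.
\end{proof}

\subsection{Future work}

We have not proved the converse for the symmetric $\lambda\mu$-calculus. There a term can capture a context that contains other $\mu$-abstractions, and the translation of section 4 does not apply as it stands. It would also be interesting to know whether every non-constant periodic schedule decides all of $\E$; our loops need the factor $rlr$. Finally, our test uses the logical rules, and we do not know the complexity of reachability for the rules $\mu$ and $\tilde\mu$ alone.

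\end{document}
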